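\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Kinetic equations]{Kinetic Fokker--Planck equations with coefficients
measurable in one position variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
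We establish the $L_p$-solvability, for all $p\in(1,\infty)$, of kinetic
Fokker--Planck equations in nondivergence form whose leading coefficients have
no regularity in one position variable. The rough direction may move at any
speed and may change from one small kinetic cylinder to another. Earlier
results require small mean oscillation in all position variables. As an
application, we solve the specular reflection problem in a half space under the
assumptions known for the whole space, with no compatibility condition at the
boundary. We also show that solvability fails for large $p$ if a second rough
variable is allowed, even for coefficients that are independent of the velocity
and uniformly close to the identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $L_p$-solvability of the kinetic Fokker--Planck equation
\begin{equation}\label{eq}
Pu+\lambda u=f
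\end{equation}
for a function $u$ of time $t\in\bR$, position $x\in\bR^d$ and velocity
$v\in\bR^d$. Here $\lambda>0$,
\[
Pu=Yu-a^{ij}D_{v^iv^j}u+b^iD_{v^i}u+cu,\qquad Y=D_t+v\cdot D_x,
\]
the coefficients are bounded, and $(a^{ij})$ is uniformly elliptic. We look for
solutions with $D_v^2u$ and $Yu$ in $L_p$.

For constant coefficients, such estimates follow from the theory of singular
integrals on homogeneous groups \cite{Fo}. Bramanti, Cerutti and Manfredini
\cite{BCM} extended them to coefficients with vanishing mean oscillation (VMO);
see also Niebel and Zacher \cite{NZ}. Coefficients that are only measurable in
time were treated by Chen and Zhang \cite{CZ}. Dong and Yastrzhembskiy \cite{DY}
proved solvability for $a^{ij}$ measurable in $t$ and of small mean oscillation
in $(x,v)$, and Biagi and Bramanti \cite{BB} obtained such a theory for more
general Kolmogorov operators. To our knowledge, every available result that
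covers all $p$ and all ellipticity constants requires small oscillation in each
of the position variables.

This excludes two basic situations. The first is a medium whose temperature
jumps across a wall or a moving front. The second is the specular reflection
boundary condition, which is usually studied by extending the solution to the
mirror image of the domain \cite{GHJO,DGY}. Under this extension the mixed
normal-tangential entries of $(a^{ij})$ change sign. The $L_p$ estimates in
\cite{DGY} rely on symmetries of the Fokker--Planck and Landau operators that
keep the extended coefficients continuous. For a general matrix, even a constant
one, they jump. We refer to Ros-Oton and Weidner \cite{RW} for recent results on
higher regularity at the boundary. With measurable coefficients in divergence
form, the De Giorgi--Nash--Moser theory \cite{PP,WZ,GIMV} gives H\"older
continuity of solutions, but it does not give second derivatives.

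For uniformly parabolic equations, one rough space variable is known to be
harmless. This was discovered by Kim and Krylov \cite{KK}, and Kim \cite{Ki}
allowed all entries except $a^{11}$ to be measurable in time as well. Krylov
\cite{Kr09}, in the elliptic case, let the rough direction vary from ball to
ball. Dong \cite{Do} proved the parabolic version of that result for all
$p\in(1,\infty)$. The entry $a^{11}$ cannot in general be measurable in both $t$
and $x^1$; see Krylov \cite{Kr16}, and Dong and Li \cite{DL} for recent work.

The problem we address is how much regularity in the position the kinetic $L_p$
theory needs. The answer is that one variable may be rough, and two may not.
Theorem \ref{thm1} gives solvability for every $p\in(1,\infty)$ when, on each
small kinetic cylinder, $a^{ij}$ is close in the mean to a measurable function
of one linear combination of $t$ and $x$. The combination may depend on the
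cylinder, and all entries but one may in addition be measurable in $t$. This
contains the unweighted solvability theorem of \cite{DY}. It also yields the
solvability of the specular reflection problem in a half space under the
whole-space assumptions of \cite{DY} (Theorem \ref{thm2}). Theorem \ref{thm3}
shows that for large $p$ the result is false for general $a^{11}(t,x^1)$ or
$a^{11}(x^1,x^2)$. In particular, regularity in $v$ alone is not enough.

We take from \cite{Do} the idea of treating a coefficient $a^{11}(x^1)$ by a
bi-Lipschitz change of $x^1$, and of using the divergence structure to estimate
the tangential derivatives first. In \cite{Do} the new variable is
$\int dx^1/a^{11}$. Here it is $\int a^{11}\,dx^1$, which turns
\[
v^1D_{x^1}-a^{11}(x^1)D_{v^1}^2
\]
into a multiple of the stationary Kolmogorov operator. The substitution moves
the rough coefficient in front of $u_t$, and $u_t$ is not controlled by $f$ even
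when the coefficients are constant. We therefore use it only to classify entire
solutions, which can be shown to be stationary. The classification gives almost
quadratic decay of solutions at the grazing set $\{v^1=0\}$. Away from that set,
a projective change of variables makes $x^1$ the time variable, so that
\cite{DY} applies. The two estimates can be combined for every $p$ because the
grazing set has codimension one.

The paper is arranged as follows. Section \ref{sec2} contains the notation and
the statements, and Section \ref{sec3} the auxiliary results. In Section
\ref{sec4} we treat the model coefficients, which is the main step. Theorems
\ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem
\ref{thm3} in Section \ref{sec6}.

\section{Notation and main results}\label{sec2}

Let $d\ge1$. We write $z=(t,x,v)\in\bR^{1+2d}$, $x=(x^1,x')$ and $v=(v^1,v')$.
The group law, dilations and homogeneous norm are
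\begin{gather*}
z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\qquad \sfd_rz=(r^2t,r^3x,rv),\\
\|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\}.
\end{gather*}
The fields $Y$ and $D_v$ are invariant under the translations
$z\mapsto z_0\circ z$. Put $\varrho(z,\bar z)=\|\bar z^{-1}\circ z\|$. We use
the two-sided cylinders
\[
Q_r(z_0)=\{z:\varrho(z,z_0)<r\},\qquad Q_r=Q_r(0).
\]
Their volume is a constant times $r^n$, where $n=4d+2$. With $\varrho$ and
Lebesgue measure, $\bR^{1+2d}$ is a space of homogeneous type. The average of
$g$ over $Q$ is $(g)_Q$, and $\bM g(z)$ is the supremum of $(|g|)_Q$ over all
cylinders containing $z$. The operator $\bM$ is bounded on $L_p$ for $p>1$.

For an open set $\cD$, let
\[
S_p(\cD)=\{u:\ u,\,D_vu,\,D_v^2u,\,Yu\in L_p(\cD)\}
\]
with its natural norm. We omit $\cD$ when it is the whole space, and
$\|\cdot\|_p$ is the norm of $L_p$. For $T\in(-\infty,\infty]$, set
$\cD_T=(-\infty,T)\times\bR^{2d}$. The letter $N$ denotes constants that may
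change from line to line.

Fix $\delta\in(0,1)$, and let $\bS_\delta$ be the set of symmetric $d\times d$
matrices with eigenvalues in $[\delta,\delta^{-1}]$. The coefficients of $P$ are
measurable functions of $z$ with
\[
a(z)\in\bS_\delta,\qquad |b(z)|+|c(z)|\le K .
\]
Let $\cA$ be the class of Borel functions $\bar a=\bar a(t,x)$ with values in
$\bS_\delta$ for which there are a unit vector $e$ and numbers $\tau,\kappa$
such that
\begin{itemize}
\item $\bar a$ depends only on $(t,\,e\cdot x)$;
\item $\bar a^{ij}e^ie^j$ depends only on $\tau t+\kappa\,e\cdot x$.
\end{itemize}
Thus $\cA$ contains all $\bS_\delta$-valued Borel functions of $t$, of $x^1$, or
of $x^1-st$ for any speed $s$. The class is preserved by translations,
dilations, simultaneous rotations of $x$ and $v$, mollification, and convex
combination with the identity matrix.

\begin{assumption}[$\gamma$]\label{ass}
For some $R_0\in(0,1]$, every cylinder $Q$ of radius at most $R_0$ admits an
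$\bar a\in\cA$ with $(|a-\bar a|)_Q\le\gamma$.
\end{assumption}

Our main theorem reads as follows.

\begin{theorem}\label{thm1}
Let $p\in(1,\infty)$ and $T\in(-\infty,\infty]$. There is
$\gamma=\gamma(d,\delta,p)>0$ such that, under Assumption \ref{ass} $(\gamma)$,
the following assertions hold with positive constants $\lambda_0$ and $N$
depending only on $d,\delta,p,K$ and $R_0$.

i) If $\lambda\ge\lambda_0$ and $u\in S_p(\cD_T)$, then
\begin{multline}\label{main}
\lambda\|u\|_{L_p(\cD_T)}+\sqrt\lambda\|D_vu\|_{L_p(\cD_T)}
+\|D_v^2u\|_{L_p(\cD_T)}+\|Yu\|_{L_p(\cD_T)}\\
\le N\|Pu+\lambda u\|_{L_p(\cD_T)}.
\end{multline}

ii) If $\lambda\ge\lambda_0$ and $f\in L_p(\cD_T)$, then \eqref{eq} has exactly
one solution in $S_p(\cD_T)$.
\end{theorem}

Next we consider the half space $\cD_T^+=\cD_T\cap\{x^1>0\}$. Let
\[
R=\operatorname{diag}(-1,1,\dots,1),\qquad \cR(t,x,v)=(t,Rx,Rv).
\]
We say that $u\in S_p(\cD_T^+)$ satisfies the \emph{specular reflection
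condition} if its $\cR$-invariant extension belongs to $S_p(\cD_T)$. When $u$ is
continuous up to the boundary, this means that $u(t,x,v)=u(t,x,Rv)$ for $x^1=0$.

\begin{theorem}\label{thm2}
Let $p\in(1,\infty)$ and $T\in(-\infty,\infty]$. There is
$\gamma_1=\gamma_1(d,\delta,p)>0$ with the following property. Suppose that $a$
satisfies Assumption \ref{ass} $(\gamma_1)$ with functions $\bar a$ depending on
$t$ only. Then both assertions of Theorem \ref{thm1} hold with $\cD_T^+$ in
place of $\cD_T$, in the class of functions satisfying the specular reflection
condition.
\end{theorem}

The hypothesis holds, for instance, if $a$ is measurable in $t$ and has a
modulus of continuity in $(x,v)$ that does not depend on $t$.

The last theorem shows that neither condition in the definition of $\cA$ can be
replaced by general dependence on two variables.

\begin{theorem}\label{thm3}
There are constants $p_0$ and $N_0$, depending only on $d$, such that for each
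$p\in[p_0,\infty)$ one can find a measurable function $m=m(t,x^1)$ with
$|m|\le N_0/p\le1/2$ and the following property. For every $\lambda>0$ there is
a bounded, compactly supported $f$ for which
\[
Yu-\Delta_vu-mD_{v^1}^2u+\lambda u=f
\]
has no solution in $S_p$. If $d\ge2$, the same is true with $m=m(x^1,x^2)$.
\end{theorem}

\begin{remark}
Curved fronts and boundaries can be flattened on bounded sets of velocities. Let
$y=\Psi(t,x)$ be a local $C^2$ change of the position variables, and set
$w=\Psi_t+(D_x\Psi)v$. Then $Y$ becomes $D_t+w\cdot D_y+(Y^2\Psi)\cdot D_w$,
whose last coefficient is locally bounded, and $a$ becomes
$(D_x\Psi)a(D_x\Psi)^T$. Hence Theorem \ref{thm1} gives local estimates for
coefficients that are measurable in $\Psi^1(t,x)$ and uniformly continuous in
the remaining variables. For a $C^3$ boundary, take for $\Psi^1$ the signed
distance and let the other components of $\Psi$ be constant along normals. The
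specular reflection then becomes $w\mapsto Rw$, and Theorem \ref{thm2} applies
locally. The constants obtained in this way depend on the size of the
velocities.
\end{remark}

\begin{remark}
Theorem \ref{thm3} concerns large $p$. We do not determine whether there are
exponents $p$ for which solvability holds for all measurable $a(t,x)$ and all
$\delta$.
\end{remark}

\section{Preliminaries}\label{sec3}

We first record the known results for coefficients depending only on time. Let
$\Gamma_0$ be Kolmogorov's fundamental solution of $Y-\Delta_v$. It vanishes for
$t<0$, is smooth away from the origin, and is homogeneous of degree $2-n$. We
write $(g*f)(z)=\int g(\bar z^{-1}\circ z)f(\bar z)\,d\bar z$.

\begin{lemma}[\cite{Fo,CZ,DY}]\label{known}
Let $p\in(1,\infty)$.

i) If $a=a(t)$ is measurable with values in $\bS_\delta$, then for
$u\in C_0^\infty$
\[
\|D_v^2u\|_p\le N(d,\delta,p)\|Yu-a^{ij}D_{v^iv^j}u\|_p .
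\]

ii) The space $C_0^\infty$ is dense in $S_p$. For $\lambda>0$, the operator
$Y-\Delta_v+\lambda:S_p\to L_p$ is invertible, with inverse
$f\mapsto(e^{-\lambda t}\Gamma_0)*f$. The map $f\mapsto D_v^2(\Gamma_0*f)$
extends to a bounded operator on $L_p$.
\end{lemma}

The functions $e^{-t}\Gamma_0$ and $e^{-t}D_v\Gamma_0$ belong to $L_r$ for
$1\le r<n/(n-1)$. Young's inequality therefore gives
\begin{equation}\label{emb}
\|u\|_{s}+\|D_vu\|_{s}\le N\|u\|_{S_q}\qquad\text{if }\
0\le\frac1q-\frac1s<\frac1n .
\end{equation}

Now let $a=a(t,x)$ be measurable with values in $\bS_\delta$, and put
\[
P_0=Y-a^{ij}(t,x)D_{v^iv^j}=Y-D_{v^i}\big(a^{ij}(t,x)D_{v^j}\big).
\]
This operator is in divergence and nondivergence form at once. For
$u\in C_0^\infty$, multiply $P_0u+\lambda u$ by $(u^2+\eps)^{p/2-1}u$, integrate
by parts, and let $\eps\to0$. By density, we obtain
\begin{equation}\label{contr}
\lambda\|u\|_p\le\|P_0u+\lambda u\|_p,\qquad u\in S_p,\quad\lambda>0.
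\end{equation}
A \emph{weak solution} of $P_0h=0$ is a locally bounded function with
$D_vh\in L_{2,\mathrm{loc}}$ that satisfies the equation in the sense of
distributions. We use the De Giorgi--Nash--Moser theorem in the following form,
obtained from the cited statements by the usual scaling, covering and
interpolation arguments. H\"older norms are Euclidean.

\begin{lemma}[\cite{PP,WZ,GIMV}]\label{DG}
There are $\alpha\in(0,1)$, $M$ and $N$, depending only on $d$ and $\delta$,
such that for $0<r<r'\le2$ every weak solution of $P_0h=0$ in $Q_{r'}$ satisfies
\[
\|h\|_{C^\alpha(Q_r)}+\|D_vh\|_{L_2(Q_r)}\le N(r'-r)^{-M}\|h\|_{L_1(Q_{r'})}.
\]
\end{lemma}

The same holds for the formal adjoint $P_0^*=-Y-a^{ij}D_{v^iv^j}$, which has the
form of $P_0$ in the variables $(-t,-x,v)$.

Suppose in addition that $a$ is smooth and all its derivatives are bounded. Then
$P_0$ and $P_0^*$ are hypoelliptic \cite{Ho}, and $P_0$ has a fundamental
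solution $\Gamma(z,\bar z)\ge0$, namely the transition density of the associated
diffusion. (See \cite{AIN} for a construction that needs no smoothness.) We use
the following classical properties.
\begin{itemize}
\item $\Gamma$ vanishes for $t<\bar t$, and $\int\Gamma\,dx\,dv=1$ for
$t>\bar t$.
\item Off the diagonal, $\Gamma$ is smooth, $P_0\Gamma(\cdot,\bar z)=0$ and
$P_0^*\Gamma(z,\cdot)=0$.
\item The operator $Gf(z)=\int\Gamma(z,\bar z)f(\bar z)\,d\bar z$ satisfies
$P_0Gf=f$ for bounded $f$ with compact support, and $GP_0u=u$ for
$u\in C_0^\infty$.
\item If $f\in C_0^\infty$, then $Gf$ is smooth. It decreases rapidly in $(x,v)$
together with its derivatives, locally uniformly in $t$.
\end{itemize}
The integral of $\Gamma(\cdot,\bar z)$ over a cylinder of radius $r$ is at most
$2r^2$. Applying Lemma \ref{DG} on $Q_r(z)$, with $r$ a small fixed multiple of
$\varrho(z,\bar z)$, we get
\begin{equation}\label{green}
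\Gamma(z,\bar z)\le N(d,\delta)\,\varrho(z,\bar z)^{2-n}.
\end{equation}

Finally, we need a Poincar\'e inequality. Its proof rests on Korn's inequality,
whose role in kinetic theory is familiar from \cite{DV}.

\begin{lemma}\label{poin}
Let $q\in(1,\infty)$ and $h\in S_q(Q_2)$. There is a polynomial $\ell$ with
$Y\ell=0$ and $D_v^2\ell=0$ such that
\[
\|h-\ell\|_{S_q(Q_2)}\le N(d,q)\big(\|Yh\|_{L_q(Q_2)}+\|D_v^2h\|_{L_q(Q_2)}\big).
\]
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $I$. Set $x^0=t$ and $v^0=1$, and let
$i,j,k$ run from $0$ to $d$, so that $Y=v^iD_{x^i}$. Write $Q_2=\Omega\times B$,
where $B=\{|v|<2\}$. For each $(t,x)$, let $\omega_j(t,x)v^j$ be the orthogonal
projection of $h(t,x,\cdot)$ in $L_2(B)$ onto the affine functions. The
remainder $g=h-\omega_jv^j$ satisfies $\|g\|_{L_q(Q_2)}\le NI$, and
\[
E_{ij}v^iv^j=Yh-D_{x^i}(v^ig),\qquad
E_{ij}:=\tfrac12(D_{x^i}\omega_j+D_{x^j}\omega_i).
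\]
The monomials $v^iv^j$, $i\le j$, are linearly independent. Integrating in $v$
against a dual family, we find $\|E\|_{W^{-1}_q(\Omega)}\le NI$.

Ne\v cas's inequality on a bounded Lipschitz domain (see \cite{AG}) states that
\[
\|\phi\|_{W_q^{-l}}\le N\|\phi\|_{W_q^{-l-1}}+N\|D\phi\|_{W_q^{-l-1}},
\qquad l=0,1.
\]
Since $D_{x^jx^k}\omega_i=D_{x^j}E_{ik}+D_{x^k}E_{ij}-D_{x^i}E_{jk}$, it gives
\[
\|\omega\|_{L_q(\Omega)}\le N\|\omega\|_{W_q^{-1}(\Omega)}
+N\|E\|_{W_q^{-1}(\Omega)}.
\]
The embedding $L_q\subset W_q^{-1}$ is compact. Hence there is an affine field
$\omega^0$ with zero symmetric gradient such that
$\|\omega-\omega^0\|_{L_q(\Omega)}\le NI$. Take $\ell=\omega_j^0v^j$. Then
$\|h-\ell\|_{L_q(Q_2)}\le NI$, and the bound for $D_v(h-\ell)$ follows by
interpolation in $v$.
\end{proof}

\section{Equations with coefficients in $\cA$}\label{sec4}

The aim of this section is the following theorem.

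\begin{theorem}\label{model}
Let $a\in\cA$, $p\in(1,\infty)$ and $\lambda>0$. Then $P_0+\lambda:S_p\to L_p$
is invertible, and
\begin{equation}\label{modelest}
\lambda\|u\|_p+\|D_v^2u\|_p\le N(d,\delta,p)\|P_0u+\lambda u\|_p,
\qquad u\in S_p .
\end{equation}
If $u\in S_p$ and $P_0u+\lambda u\in L_q$ for some $q\in(1,\infty)$, then
$u\in S_q$.
\end{theorem}

We begin with the case $d=1$, in which $n=6$. In the next three lemmas,
\[
P_0u=u_t+vu_x-a(x)u_{vv},\qquad \delta\le a\le\delta^{-1},
\]
and $\cL$ is the space of functions $c_0+c_1v$ with constant $c_0,c_1$. The
first lemma is where the change of variables enters.

\begin{lemma}\label{liou}
Let $h$ be a weak solution of $P_0h=0$ in $\bR^3$. Suppose that
$\sup_{Q_r}|h|\le Cr^\beta$ for all $r\ge1$, where $\beta<2$. Then $h\in\cL$.
\end{lemma}

\begin{proof}
For fixed $s$, the difference $\Delta_sh=h(t+s,x,v)-h(t,x,v)$ is again a weak
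solution. Lemma \ref{DG}, applied to $h(\sfd_rz)$, gives
$\sup_{Q_r}|\Delta_sh|\le C(s)r^{\beta-2\alpha}$ for $r\ge1$. After finitely
many repetitions the exponent is negative. Thus $\Delta_s^kh\equiv0$ for some
$k$ independent of $s$, and the continuous function $h$ is a polynomial in $t$.
For fixed $(x,v)$ it is $O(|t|^{\beta/2})$, so it does not depend on $t$.

Set
\[
y=\varphi(x)=\int_0^xa(s)\,ds,\qquad H(y,v)=h(\varphi^{-1}(y),v).
\]
The map $\varphi$ is bi-Lipschitz. For $\phi\in C_0^\infty(\bR^2)$ we may test
the equation with the Lipschitz function $\phi(\varphi(x),v)$, and we obtain
\[
0=\int h\,(v\phi_y+\phi_{vv})(\varphi(x),v)\,a(x)\,dx\,dv
=\int H\,(v\phi_y+\phi_{vv})\,dy\,dv .
\]
Hence $H$ is a time-independent solution of Kolmogorov's equation
$H_t+vH_y=H_{vv}$, with the same growth as $h$. Interior estimates for this
equation and scaling give $|H_{vv}|\le Cr^{\beta-2}$ and
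$|H_y|\le Cr^{\beta-3}$ in $Q_r$. Letting $r\to\infty$ finishes the proof.
\end{proof}

A blow-up argument in the manner of Simon \cite{Si} turns this into an estimate
at the grazing set.

\begin{lemma}\label{decay}
Let $\beta\in(1,2)$, and let $h$ be a bounded smooth solution of $P_0h=0$ in
$Q_1$. Then for $0<r\le1$
\[
\omega(h,r):=\min_{\ell\in\cL}\sup_{Q_r}|h-\ell|
\le N(\delta,\beta)\,r^\beta\sup_{Q_1}|h| .
\]
\end{lemma}

\begin{proof}
Since $h$ is smooth, $\omega(h,r)=O(r^2)$, so that
$\Theta(h)=\sup_{r\le1}r^{-\beta}\omega(h,r)$ is finite. If the lemma is false,
there are coefficients $a_k$ and corresponding solutions $h_k$ with $|h_k|\le1$
and $\Theta(h_k)\to\infty$. Choose $r_k$ with
$r_k^{-\beta}\omega(h_k,r_k)\ge\Theta(h_k)/2$. Then $r_k\to0$. Let
$\ell_k\in\cL$ attain the minimum on $Q_{r_k}$, and put
\[
g_k(z)=(h_k-\ell_k)(\sfd_{r_k}z)/\omega(h_k,r_k).
\]
This function solves the equation with coefficient $a_k(r_k^3x)$, and
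\[
\sup_{Q_1}|g_k|=\omega(g_k,1)=1,\qquad
\omega(g_k,r)\le2r^\beta\quad\text{for }1\le r\le1/r_k.
\]
The best approximations of $g_k$ on $Q_{2^j}$ and $Q_{2^{j+1}}$ differ by at
most $N2^{j\beta}$ on $Q_{2^j}$. Being affine in $v$, they differ by at most
$N2^{j(\beta-1)}r$ on $Q_r$ for $r\ge2^j$. As $\beta>1$, summation in $j$ gives
$\sup_{Q_r}|g_k|\le Nr^\beta$ for $1\le r\le1/(2r_k)$.

By Lemma \ref{DG}, along a subsequence $g_k\to g$ locally uniformly and
$D_vg_k\to D_vg$ weakly in $L_{2,\mathrm{loc}}$. We may also assume that
$a_k(r_k^3x)$ converges weak-$*$ to some $a(x)\in[\delta,\delta^{-1}]$. Passing
to the limit in
\[
\int g_k\big(Y\phi+a_k(r_k^3x)\phi_{vv}\big)\,dz=0,\qquad \phi\in C_0^\infty,
\]
we see that $g$ is a weak solution with coefficient $a$. By Lemma \ref{liou},
$g\in\cL$. This contradicts $\omega(g,1)=1$.
\end{proof}

Away from the grazing set, the rough variable can serve as time.

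\begin{lemma}\label{away}
Let $p\in(1,\infty)$. There are $L\ge4$ and $N$, depending only on $\delta$ and
$p$, such that for smooth $u$ and $|v_0|\ge Lr$,
\begin{multline}\label{awayest}
(|u_{vv}|^p)_{Q_r(z_0)}\le\tfrac14(|u_{vv}|^p)_{Q_{2r}(z_0)}
+N(|P_0u|^p)_{Q_{2r}(z_0)}\\
+Nr^{-2p}\inf_{\ell\in\cL}(|u-\ell|^p)_{Q_{2r}(z_0)} .
\end{multline}
\end{lemma}

\begin{proof}
The map $z\mapsto z_0\circ\sfd_rz$ reduces the lemma to $z_0=0$ and $r=1$, with
a coefficient of the form $\hat a(t+\eps x)$. Here $\eps=r/v_0$, so that
$|\eps|\le1/L$.

Assume first that $u\in C_0^\infty(Q_2)$, and write
\[
u(t,x,v)=U(s,x,w),\qquad s=t+\eps x,\quad w=\frac v{1+\eps v}.
\]
On $Q_2$ we have $|\eps v|\le1/2$, so the Jacobian is bounded above and below.
Moreover,
\[
Yu=(1+\eps v)(U_s+wU_x),\qquad
u_{vv}=\frac{U_{ww}}{(1+\eps v)^4}-\frac{2\eps U_w}{(1+\eps v)^3}.
\]
Consequently,
\[
|U_s+wU_x-\hat a(s)U_{ww}|\le N|P_0u|+N|\eps|\,(|U_{ww}|+|U_w|).
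\]
Since $U$ is supported in $|w|\le4$, we have $\|U_w\|_p\le N\|U_{ww}\|_p$. For
$L$ large, Lemma \ref{known} i) therefore gives $\|u_{vv}\|_p\le N\|P_0u\|_p$.

For general $u$, apply this to $\zeta(u-\ell)$, where $\ell\in\cL$ and
$\zeta\in C_0^\infty(Q_2)$ equals $1$ on $Q_1$. The term containing
$(u-\ell)_v$ is handled by the interpolation inequality
\[
\|g_v\|_{L_p(Q_2)}\le\eta\|g_{vv}\|_{L_p(Q_2)}+N(\eta)\|g\|_{L_p(Q_2)}
\]
with $\eta$ small.
\end{proof}

\begin{proposition}\label{oned}
Let $d=1$, $a\in\cA$ and $p\in(1,\infty)$. Then for $u\in C_0^\infty$,
\[
\|u_{vv}\|_p\le N(\delta,p)\|P_0u\|_p .
\]
\end{proposition}

\begin{proof}
The coefficient is a function of $\tau t+\kappa x$. If $\kappa=0$, use Lemma
\ref{known} i). Otherwise, the translation by $(0,0,-\tau/\kappa)$ makes
$a=a(x)$. By mollification, we may assume that $a$ is smooth with bounded
derivatives. Set $f=P_0u$ and, for $\rho>0$,
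\[
\phi(t,x,\rho)=\rho^{-2}\inf_{\ell\in\cL}(|u-\ell|^p)^{1/p}_{Q_\rho(t,x,0)} .
\]
Let $\|\phi\|$ denote the norm of $\phi$ in $L_p(\bR^2\times(0,\infty))$. This
norm is finite. Indeed, for $\rho\le1$ the function $\phi$ is bounded and has
bounded support, and for $\rho\ge1$ we have
$\int\phi^p\,dt\,dx\le\rho^{-2p-1}\|u\|_p^p$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\|u_{vv}\|_p\le N\|f\|_p+N\|\phi\| .
\end{equation}
Take $r=|v_0|/L$ in \eqref{awayest} and integrate over $z_0$. For $F\ge0$ and
$k=1,2$, Fubini's theorem gives
\[
\int(F)_{Q_{k|v_0|/L}(z_0)}\,dz_0=c_k\int F\,dz,\qquad
c_k=\frac L{2k}\log\frac{L+k}{L-k}\in[1,2].
\]
Thus the first term on the right of \eqref{awayest} can be absorbed. Next,
$Q_{2r}(z_0)$ is contained in $Q_{2|v_0|}(t_0,x_0,0)$, and the two volumes are
comparable. So the last term in \eqref{awayest} is at most
$N\phi(t_0,x_0,2|v_0|)^p$. This proves \eqref{step1}.

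\emph{Step 2.} Fix $\beta=2-1/(2p)$ and $q\in(1,p)$ with $1/q-1/p<1/3$. We claim
that for $\theta\in(0,1/2]$
\begin{equation}\label{step2}
\phi(t,x,\theta\rho)\le N\theta^{\beta-2}\phi(t,x,\rho)
+N(\theta)(|f|^q)^{1/q}_{Q_\rho(t,x,0)},
\end{equation}
where the first constant does not depend on $\theta$. Dilations, and
translations by points with $v=0$, preserve the form of $P_0$. So we may take
$(t,x)=0$ and $\rho=1$. Let $w=G(f1_{Q_1})$. By \eqref{green} and Young's
inequality,
\[
\|w\|_{L_p(Q_1)}\le N\|f\|_{L_q(Q_1)}.
\]
The function $h=u-w$ is a smooth solution of $P_0h=0$ in $Q_1$. By Lemmas
\ref{decay} and \ref{DG}, for every $\ell\in\cL$,
\[
\omega(h,\theta)\le N\theta^\beta\sup_{Q_{1/2}}|h-\ell|
\le N\theta^\beta\big(\|u-\ell\|_{L_p(Q_1)}+\|w\|_{L_p(Q_1)}\big).
\]
Since
$\theta^2\phi(0,0,\theta)\le\omega(h,\theta)+N\theta^{-6/p}\|w\|_{L_p(Q_1)}$,
the claim follows.

\emph{Step 3.} The point $(t,x,\rho/2)$ lies in $Q_\rho(t,x,0)$. Hence the
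average of $|f|^q$ in \eqref{step2} is at most $\bM(|f|^q)(t,x,\rho/2)$. Taking
$L_p$ norms in $(t,x,\rho)$ and using $p>q$, we obtain
\[
\theta^{-1/p}\|\phi\|\le N\theta^{-1/(2p)}\|\phi\|+N(\theta)\|f\|_p .
\]
For $\theta$ small this gives $\|\phi\|\le N\|f\|_p$. In view of \eqref{step1},
the proof is complete.
\end{proof}

We turn to the tangential derivatives. They can be estimated with no condition
on $a^{11}$.

\begin{proposition}\label{tang}
Let $d\ge2$ and $p\in(1,\infty)$, and let $a=a(t,x^1)$ be measurable with values
in $\bS_\delta$. Then for $u\in C_0^\infty$,
\[
\|D_{v'}^2u\|_p\le N(d,\delta,p)\|P_0u\|_p .
\]
\end{proposition}

\begin{proof}
We may assume that $a$ is smooth with bounded derivatives. Since $u=GP_0u$, it
suffices to show that $D_{v'}^2G$ is a Calder\'on--Zygmund operator with
constants depending only on $d$ and $\delta$.

\emph{Step 1: the $L_2$ bound.} We adapt the Fourier argument used for $a=a(t)$
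in \cite{DY}. Let $f\in C_0^\infty$ and $g=Gf$. Replace $x'$ by the variable
$y=x'-tv'$. Then $Y$ becomes $D_t+v^1D_{x^1}$, and $D_{v'}$ becomes
$D_{v'}-tD_y$. Take the Fourier transform in $(y,v')$, with dual variables
$(\xi,\eta)$. The operator $D_{v'}$ now acts as multiplication by $i\mu(t)$,
where $\mu(t)=\eta-t\xi$.

For fixed $(\xi,\eta)$, let $A(t)$ and $F(t)$ be the norms of $\hat g$ and
$\hat f$ in $L_2(dx^1dv^1)$. Multiply the equation by $\overline{\hat g}$,
integrate by parts in $(x^1,v^1)$, and take real parts. This gives
$\frac12(A^2)'+\delta|\mu|^2A^2\le AF$. As $A=0$ for large negative $t$,
\[
|\mu(t)|^2A(t)\le\int_{-\infty}^tk(t,s)F(s)\,ds,\qquad
k(t,s)=|\mu(t)|^2\exp\Big(-\delta\int_s^t|\mu|^2\Big).
\]
Clearly $\int_s^\infty k(t,s)\,dt\le1/\delta$. Since $\mu$ is affine,
$\int_s^t|\mu|^2\ge\frac14(t-s)|\mu(t)|^2$, and therefore
$\int_{-\infty}^tk(t,s)\,ds\le4/\delta$. Schur's test and Plancherel's theorem
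yield $\|D_{v'}^2Gf\|_2\le N\|f\|_2$.

\emph{Step 2: a local estimate.} We claim that smooth solutions of $P_0h=0$ in
$Q_2$ satisfy
\begin{equation}\label{tangloc}
\|D_{v'}^2h\|_{C^\alpha(Q_1)}\le N\sup_{Q_2}|h| .
\end{equation}
Let $X$ be one of the fields $D_{x^j}$ and $D_{v^j}+tD_{x^j}$, $j\ge2$. These
commute with $P_0$, so $Xh$ is a solution. Let $1\le r<r'<2$ and
$r''=(r+r')/2$. For $\eps$ less than a small multiple of $r'-r$, the mean value
theorem along $X$ and Lemma \ref{DG} give
\begin{align*}
\sup_{Q_r}|Xh|&\le N\eps^\alpha\|Xh\|_{C^\alpha(Q_{r''})}
+2\eps^{-1}\sup_{Q_2}|h|\\
&\le N\eps^\alpha(r'-r)^{-M}\sup_{Q_{r'}}|Xh|+2\eps^{-1}\sup_{Q_2}|h| .
\end{align*}
Choose $\eps$ to be a small multiple of a high power of $r'-r$, so that the
factor in front of $\sup_{Q_{r'}}|Xh|$ is at most $1/2$. The standard iteration
lemma then bounds $Xh$ on $Q_{7/4}$ by $N\sup_{Q_2}|h|$. Repeating the argument
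and using Lemma \ref{DG} once more, we bound $X_1X_2h$ in $C^\alpha(Q_1)$ for
any two such fields. Since $D_{v^j}=(D_{v^j}+tD_{x^j})-tD_{x^j}$, this proves
\eqref{tangloc}.

\emph{Step 3: the kernel.} Coefficients of the form $a(t,x^1)$ keep this form
under all translations and dilations, so \eqref{tangloc} can be rescaled to any
cylinder. Let $\sfk=D_{v'}^2\Gamma$, with derivatives taken in the first
argument, and let $r=\varrho(z,\bar z)$. By \eqref{green} and \eqref{tangloc},
we have $|\sfk(z,\bar z)|\le Nr^{-n}$ and
\[
|\sfk(z_1,\bar z)-\sfk(z,\bar z)|\le N\varrho(z_1,z)^\alpha r^{-n-\alpha}
\quad\text{if }\varrho(z_1,z)\le c_0r,
\]
where $c_0=c_0(d)$ is small. Now let $\varrho(\bar z_1,\bar z)\le c_0r$, and put
$h=\Gamma(\cdot,\bar z_1)-\Gamma(\cdot,\bar z)$. By \eqref{green} and Lemma
\ref{DG} for $P_0^*$, we have
$|h|\le N\varrho(\bar z_1,\bar z)^\alpha r^{2-n-\alpha}$ on $Q_{c_0r}(z)$.
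Applying \eqref{tangloc} to $h$ gives
\[
|\sfk(z,\bar z_1)-\sfk(z,\bar z)|
\le N\varrho(\bar z_1,\bar z)^\alpha r^{-n-\alpha}.
\]
An $L_2$-bounded operator on a space of homogeneous type with such a kernel is
bounded on $L_p$ for all $p\in(1,\infty)$; see \cite{CW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
After a rotation, $e=(1,0,\dots,0)$. We first show that
\begin{equation}\label{homog}
\|D_v^2u\|_p\le N\|P_0u\|_p,\qquad u\in C_0^\infty .
\end{equation}
For $d=1$ this is Proposition \ref{oned}. For $d\ge2$, write
\[
Yu-a^{11}D_{v^1}^2u=P_0u+\sum_{(i,j)\ne(1,1)}a^{ij}D_{v^iv^j}u .
\]
When $y=x'-tv'$ and $v'$ are held fixed, the operator on the left is
$D_t+v^1D_{x^1}-a^{11}D_{v^1}^2$. We apply Proposition \ref{oned} and integrate
in $(y,v')$ to get
\[
\|D_{v^1}^2u\|_p\le N\big(\|P_0u\|_p+\|D_{v^1}D_{v'}u\|_p+\|D_{v'}^2u\|_p\big).
\]
The $L_p$ estimate for the Laplacian in $v$, after a scaling of $v^1$, gives
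\[
\|D_{v^1}D_{v'}u\|_p\le\eps\|D_{v^1}^2u\|_p+N\eps^{-1}\|D_{v'}^2u\|_p .
\]
Taking $\eps$ small and using Proposition \ref{tang}, we obtain \eqref{homog}.

By density, \eqref{homog} and \eqref{contr} imply \eqref{modelest}. The norms of
$D_vu$ and $Yu$ are then controlled by interpolation and by the equation. The
matrices $\theta a+(1-\theta)I$, $\theta\in[0,1]$, belong to $\cA$. Hence Lemma
\ref{known} ii) and the method of continuity show that $P_0+\lambda$ is
invertible from $S_p$ to $L_p$, and also from $S_p\cap S_q$ to $L_p\cap L_q$.
The last assertion follows from this and uniqueness in $S_p$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We first deduce from Theorem \ref{model} a reverse H\"older inequality.

\begin{lemma}\label{rh}
Let $1<q<s<\infty$, and let the coefficients of $P_0$ belong to $\cA$. If
$h\in S_q(Q_2)$ and $P_0h=0$ in $Q_2$, then
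\[
\|D_v^2h\|_{L_s(Q_1)}\le N(d,\delta,q,s)\|D_v^2h\|_{L_q(Q_2)} .
\]
\end{lemma}

\begin{proof}
Since $|Yh|\le N|D_v^2h|$, after subtracting the polynomial of Lemma \ref{poin}
we may assume that $\|h\|_{S_q(Q_2)}\le N\|D_v^2h\|_{L_q(Q_2)}$. Choose
exponents $q=q_0<\dots<q_k=s$ with $1/q_j-1/q_{j+1}<1/n$.

Suppose that $h\in S_{q_j}(Q_r)$, and let $r''<r'<r$. By \eqref{emb}, applied
after multiplication by a cutoff function, $h$ and $D_vh$ belong to
$L_{q_{j+1}}(Q_{r'})$. Take $\zeta\in C_0^\infty(Q_{r'})$ equal to $1$ on
$Q_{r''}$. Then $(P_0+1)(\zeta h)$ involves only $h$ and $D_vh$. Theorem
\ref{model} therefore gives
\[
\|h\|_{S_{q_{j+1}}(Q_{r''})}\le N\|h\|_{S_{q_j}(Q_r)}.
\]
The lemma follows after $k$ steps.
\end{proof}

\begin{lemma}\label{split}
Let $1<q<q_1<\infty$, $q<s<\infty$ and $\nu=1/q-1/q_1$. Suppose that $b=0$,
$c=0$, and Assumption \ref{ass} $(\gamma)$ holds. Let $u\in C_0^\infty$ be
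supported in a cylinder of radius $R_0$, and put $U=|D_v^2u|$ and
\[
H(Q)=(|Pu|^q)_Q^{1/q}+\gamma^\nu(U^{q_1})_Q^{1/q_1}.
\]
Then for any $Q=Q_r(z_0)$ and $Q'=Q_{2r}(z_0)$ there are $U_1,U_2\ge0$ such that
$U\le U_1+U_2$ on $Q$ and
\[
(U_1^q)_Q^{1/q}\le NH(Q'),\qquad
(U_2^s)_Q^{1/s}\le N(U^q)_{Q'}^{1/q}+NH(Q'),
\]
where $N=N(d,\delta,q,q_1,s)$.
\end{lemma}

\begin{proof}
If $2r\le R_0$, let $\bar a\in\cA$ be given by the assumption for $Q'$.
Otherwise, take the $\bar a$ given for the cylinder that contains the support of
$u$. In both cases, $(|a-\bar a|1_{\operatorname{supp}u})_{Q'}\le\gamma$. Let
$P_0$ be the operator with coefficients $\bar a$. As $a-\bar a$ is bounded,
H\"older's inequality gives
\[
(|P_0u|^q)_{Q'}^{1/q}\le NH(Q').
\]
By translation and dilation we may assume that $Q'=Q_2$. Using Theorem
\ref{model}, set
\[
w=e^t(P_0+1)^{-1}\big(e^{-t}1_{Q_2}P_0u\big),\qquad h=u-w .
\]
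Then $\|D_v^2w\|_{L_q(Q_2)}\le NH(Q_2)$ and $P_0h=0$ in $Q_2$. By Lemma
\ref{rh}, the functions $U_1=|D_v^2w|$ and $U_2=|D_v^2h|$ have the required
properties.
\end{proof}

The next proof uses the level set method of Caffarelli and Peral \cite{CP}.

\begin{proposition}\label{small}
Let $p\in(1,\infty)$, $b=0$ and $c=0$. There are $\gamma>0$ and $N$, depending
only on $d,\delta$ and $p$, such that under Assumption \ref{ass} $(\gamma)$
\[
\|D_v^2u\|_p\le N\|Pu\|_p
\]
for all $u\in C_0^\infty$ supported in a cylinder of radius $R_0$.
\end{proposition}

\begin{proof}
Fix $1<q<q_1<p<s$, and use the notation of Lemma \ref{split}. For
$\eta\in(0,1)$ put
\begin{gather*}
\Phi(z,r)=(U^q)_{Q_r(z)}^{1/q}+\eta^{-1}H(Q_r(z)),\\
\cM=(\bM U^q)^{1/q}+\eta^{-1}(\bM|Pu|^q)^{1/q}
+\eta^{-1}\gamma^\nu(\bM U^{q_1})^{1/q_1}.
\end{gather*}
The function $\Phi$ is continuous in $r$ and tends to $0$ as $r\to\infty$,
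uniformly in $z$. Let $\mu>0$. For each $z$ with $U(z)>\mu$ there is thus a
largest $r_z$ with $\Phi(z,r_z)=\mu$, and these radii are bounded. Vitali's
lemma gives disjoint cylinders $Q_{r_i}(z_i)$, $r_i=r_{z_i}$, such that the
cylinders $Q_{k_0r_i}(z_i)$ cover $\{U>\mu\}$, where $k_0=k_0(d)\ge1$.

We have $\cM\ge\mu$ on $Q_{r_i}(z_i)$, and $\Phi(z_i,2k_0r_i)\le\mu$. By Lemma
\ref{split} and Chebyshev's inequality, for any $A\ge1$,
\[
|\{U>A\mu\}\cap Q_{k_0r_i}(z_i)|\le N(A^{-s}+\eta^qA^{-q})|Q_{r_i}(z_i)| .
\]
Summing over $i$, we get
\[
|\{U>A\mu\}|\le N(A^{-s}+\eta^qA^{-q})\,|\{\cM\ge\mu\}| .
\]
Multiply by $\mu^{p-1}$, integrate, and use the boundedness of $\bM$. This gives
\[
\|U\|_p^p\le N(A^{p-s}+\eta^qA^{p-q})
\Big((1+\eta^{-1}\gamma^\nu)\|U\|_p+\eta^{-1}\|Pu\|_p\Big)^p,
\]
with $N$ independent of $A$, $\eta$ and $\gamma$. Choose $A$ large, then $\eta$
small, and finally $\gamma=\eta^{1/\nu}$. The term containing $\|U\|_p$ on the
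right can then be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $T=\infty$ and $u\in C_0^\infty$. Take
$\zeta\in C_0^\infty(Q_{R_0})$ with $\|\zeta\|_p=1$. Apply Proposition
\ref{small} to $\zeta(z_1^{-1}\circ z)u(z)$, raise the result to the power $p$,
and integrate over $z_1$. Since $Y$ and $D_v$ are translation invariant, we
obtain
\begin{equation}\label{low}
\|D_v^2u\|_p\le N\big(\|Pu\|_p+\|D_vu\|_p+\|u\|_p\big).
\end{equation}

We introduce $\lambda$ by Agmon's device. Add a position variable $y$ and a
velocity variable $w$, and let $\tilde P=P+wD_y-D_w^2$. Its leading coefficients
satisfy Assumption \ref{ass} $(N(d)\gamma)$ in dimension $d+1$. After decreasing
$\gamma$, we may therefore apply \eqref{low} to $\tilde P$ and
\[
\tilde u=u(z)\chi(y,w)\cos(\sqrt\lambda\,w),\qquad
0\not\equiv\chi\in C_0^\infty(\bR^2).
\]
The $L_p$ norm of $\chi\cos(\sqrt\lambda\,w)$ is bounded below uniformly in
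$\lambda\ge1$. It follows that
\[
\lambda\|u\|_p+\|D_v^2u\|_p
\le N\big(\|Pu+\lambda u\|_p+\sqrt\lambda\|u\|_p+\|D_vu\|_p\big).
\]
Since $\sqrt\lambda\|D_vu\|_p\le N(\lambda\|u\|_p+\|D_v^2u\|_p)$, the last two
terms are absorbed when $\lambda\ge\lambda_0$. The equation then bounds $Yu$. By
density, \eqref{main} holds on $S_p$.

The operators $\theta P+(1-\theta)(Y-\Delta_v)$, $\theta\in[0,1]$, satisfy the
same assumptions as $P$. So the method of continuity proves ii) for $T=\infty$.
It applies equally to the subspaces of functions that vanish for $t<T'$, where
$T'\in\bR$. Hence a solution vanishes for $t<T'$ whenever its right-hand side
does.

Now let $T<\infty$. Solving the equation in the whole space with right-hand side
$f1_{\cD_T}$ gives a solution in $S_p(\cD_T)$ that satisfies \eqref{main}. It
remains to prove uniqueness. Suppose that $u\in S_p(\cD_T)$ and
$Pu+\lambda u=0$. For $T'<T$, let $\chi(t)$ be smooth, equal to $1$ for $t<T'$,
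and supported in $t<T$. Then $\chi u\in S_p$, and $(P+\lambda)(\chi u)$ vanishes
for $t<T'$. Thus $u=0$ for $t<T'$, and $T'$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $\hat P$ and $\hat f$ by keeping the coefficients and $f$ for $x^1>0$,
and by setting, for $x^1<0$,
\[
\hat a(z)=Ra(\cR z)R,\quad\hat b(z)=Rb(\cR z),\quad
\hat c(z)=c(\cR z),\quad\hat f(z)=f(\cR z).
\]
The operator $\hat P$ commutes with composition with $\cR$. If Theorem
\ref{thm1} applies to $\hat P$, then the solution of $\hat Pu+\lambda u=\hat f$
is $\cR$-invariant by uniqueness. Conversely, the extension of a specular
solution solves this equation. So it suffices to verify Assumption \ref{ass} for
$\hat a$.

Let $L\ge1$ and $Q=Q_r(z_0)$ with $r\le R_0/(3L)$. Note that
$\cR Q=Q_r(\cR z_0)$. Let $a_+(t)$ and $a_-(t)$ approximate $a$ on $Q$ and
$\cR Q$, respectively, and put
\[
\bar a(t,x^1)=a_+(t)1_{x^1\ge0}+Ra_-(t)R\,1_{x^1<0}.
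\]
Then $(|\hat a-\bar a|)_Q\le2\gamma_1$. If $Q$ does not meet $\{x^1=0\}$, then
$\bar a$ agrees on $Q$ with a function of $t$, and we are done. Otherwise there
are two cases.

Suppose that $|v_0^1|\ge Lr$. On $Q$, the coordinate $x^1$ differs from
$x_0^1+(t-t_0)v_0^1$ by less than $r^3$. So the two have the same sign outside a
set of times of length at most $2r^2/L$. Hence $\hat a$ differs in the mean from
a function of $t$ by at most $2\gamma_1+N/L$.

Suppose that $|v_0^1|<Lr$. Then $|x_0^1|\le(L+1)r^3$, and both $Q$ and $\cR Q$
lie in $Q_{3Lr}(z_0)$. We take for $a_+=a_-$ the function given by the
assumption on this larger cylinder. Then
$(|\hat a-\bar a|)_Q\le2(3L)^n\gamma_1$. Moreover, $\bar a^{11}=a_+^{11}(t)$, so
that $\bar a\in\cA$.

It remains to choose $L$ large and then $\gamma_1$ small.
\end{proof}

\section{Coefficients measurable in two variables}\label{sec6}

To prove Theorem \ref{thm3}, we perturb $Y-\Delta_v$ by a dilation invariant
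coefficient and construct a solution whose second derivative has a small
negative homogeneity.

Fix $q=n+1$. Let $Zf=D_{v^1}^2(\Gamma_0*f)$. This operator is bounded on $L_q$
and commutes with dilations. Off the diagonal, its kernel
$\sfk(z,\bar z)=(D_{v^1}^2\Gamma_0)(\bar z^{-1}\circ z)$ is smooth and
homogeneous of degree $-n$. Put
\[
E=Q_2\setminus Q_1,\qquad \Lambda(g)=\int_E\sfk(0,\bar z)g(\bar z)\,d\bar z .
\]

\begin{lemma}\label{mult}
There is a measurable $m_1=m_1(t,x^1)$ such that $|m_1|\le1$,
$m_1(\sfd_2z)=m_1(z)$ and $\Lambda(m_1)>0$. If $d\ge2$, there is also such a
function of $(x^1,x^2)$.
\end{lemma}

\begin{proof}
Let $m_0\in C_0^\infty(\bR^2\setminus\{0\})$ be a function of the chosen pair of
variables, and set $m_1(z)=\sum_{j\in\bZ}m_0(\sfd_{2^j}z)$. The sum has bounded
overlap. By homogeneity,
\[
\Lambda(m_1)=\int_{\bR^{1+2d}}\sfk(0,\bar z)m_0(\bar z)\,d\bar z,
\]
and the integral converges absolutely. For $s=t-\bar t>0$, Kolmogorov's formula
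gives
\[
\int\Gamma_0(\bar z^{-1}\circ z)\phi(\bar x)\,d\bar x\,d\bar v
=\big(e^{s^3\Delta/3}\phi\big)(x-sv).
\]
Differentiating twice in $v^1$, we obtain
\[
\Lambda(m_1)=\int_0^\infty s^2\,
\big(e^{s^3\Delta/3}D_{x^1}^2m_0(-s,\cdot)\big)(0)\,ds .
\]
If $m_0=m_0(t,x^1)$ is supported in $\{t<0\}$, this is the integral of $m_0$
against $t^2$ times the second derivative of a Gaussian in $x^1$. If
$m_0=m_0(x^1,x^2)$, we take $s^3/3$ as the variable of integration and get
\[
\Lambda(m_1)=-\frac1{2\pi}\int_{\bR^2}m_0(x)\,D_{x^1}^2\log|x|\,dx .
\]
In either case we can choose $m_0$ so that $\Lambda(m_1)>0$. It remains to
multiply by a positive constant.
\end{proof}

For $0<\sigma\le n/(2q)$, let $X_\sigma$ be the space of functions $g$ such that
$g(\sfd_2z)=2^{-\sigma}g(z)$ and $g\in L_q(E)$. We identify it with $L_q(E)$.
Summation over dyadic shells gives
$\|g\|_{L_q(Q_r)}\le N(d,r)\|g\|_{L_q(E)}$. Since $\sigma>0$, the limit
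$Zg=\lim_{r\to\infty}Z(g1_{Q_r})$ exists in $L_{q,\mathrm{loc}}$, and it belongs
to $X_\sigma$.

\begin{lemma}\label{eigen}
For every sufficiently small $\sigma>0$ there are $\eps\in(0,N(d)\sigma]$ and a
nonzero $g\in X_\sigma$ such that $g=\eps Z(m_1g)$.
\end{lemma}

\begin{proof}
Let $g\in X_\sigma$. For $z\in E$, write
\[
Zg(z)=Z(g1_{Q_4})(z)
+\int_{Q_4^c}\big(\sfk(z,\bar z)-\sfk(0,\bar z)\big)g(\bar z)\,d\bar z
+\Lambda(g)\sum_{j\ge2}2^{-j\sigma}.
\]
The difference of the kernels is bounded by $N\|\bar z\|^{-n-1}$. Therefore
\[
Zg=\frac{\Lambda(g)}{1-2^{-\sigma}}+B_\sigma g\quad\text{on }E,
\]
where the operators $B_\sigma$ are bounded on $L_q(E)$ uniformly in $\sigma$.

For $0\le\eps\le\eps_0$, with $\eps_0=\eps_0(d)$ small, the Neumann series gives
a solution $g_\eps\in L_q(E)$ of
\[
g_\eps=1+\eps B_\sigma(m_1g_\eps).
\]
It depends continuously on $\eps$, and $\|g_\eps-1\|_{L_q(E)}\le N\eps$. After
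decreasing $\eps_0$, we have $\Lambda(m_1g_\eps)\ge\Lambda(m_1)/2$. In
particular, $g_\eps\ne0$. If $\sigma\le\eps_0\Lambda(m_1)/2$, the intermediate
value theorem provides $\eps\in(0,2\sigma/\Lambda(m_1)]$ with
\[
\eps\Lambda(m_1g_\eps)=1-2^{-\sigma}.
\]
For this $\eps$ we have $\eps Z(m_1g_\eps)=g_\eps$ on $E$. Both sides belong to
$X_\sigma$, so they agree almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $p$ be large and $\sigma=n/p$. Take $\eps$ and $g$ from Lemma \ref{eigen},
and set
\[
m=\eps m_1,\qquad P=Y-\Delta_v-mD_{v^1}^2,\qquad u_0=\Gamma_0*(mg1_{Q_2}).
\]
Then $|m|\le N_0/p$, and $u_0$ belongs to $S_q$ locally. Since $q>n$, the
functions $u_0$ and $D_vu_0$ are locally bounded. The identity $g=Z(mg)$ shows
that in $Q_1$
\[
D_{v^1}^2u_0=g-g_1,\qquad
g_1(z)=\int_{Q_2^c}\sfk(z,\bar z)(mg)(\bar z)\,d\bar z .
\]
The function $g_1$ is bounded in $Q_1$, and hence so is
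$Pu_0=mg-m(g-g_1)=mg_1$.

Take $\zeta\in C_0^\infty(Q_1)$ equal to $1$ on $Q_{1/2}$, and let
$u=\zeta u_0\in S_q$. Then $f=Pu+\lambda u$ is bounded and has compact support.
On the other hand, $\sigma p=n$, so the integral of $|g|^p$ has the same nonzero
value on every dyadic shell. Thus $D_{v^1}^2u\notin L_p$.

Suppose that $\tilde u\in S_p$ solves $P\tilde u+\lambda\tilde u=f$. Put
$w=\tilde u-u$ and $\zeta_r(z)=\zeta(\sfd_{1/r}z)$. For $r\ge2$, the derivatives
of $\zeta_r$ vanish on the support of $u$. By \eqref{contr} in $S_q$ and
H\"older's inequality,
\begin{align*}
\lambda\|\zeta_rw\|_q&\le\|(P+\lambda)(\zeta_rw)\|_q
\le Nr^{-1}\big\||\tilde u|+|D_v\tilde u|\big\|_{L_q(Q_r)}\\
&\le Nr^{-1+n/q}\|\tilde u\|_{S_p}.
\end{align*}
Letting $r\to\infty$ gives $\tilde u=u$, which contradicts
$D_{v^1}^2u\notin L_p$.
\end{proof}

\end{document}
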